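\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}

\begin{document}
\title{A short proof of boundedness in the quasilinear Keller--Segel system
with subcritical sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Neumann problem for
\[
  \left\{\begin{array}{l}
  u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v),\\[1mm]
  v_t=\Delta v-v+u
  \end{array}\right.
\]
in a bounded smooth domain $\Omega\subset\R^n$. By a theorem of Tao and Winkler
({\em J.~Differential Equations} {\bf 252} (2012), 692--715), solutions are global and bounded
if $S(u)/D(u)$ is of order at most $u^\alpha$ with $\alpha<\frac2n$, if $\Omega$ is convex, and if
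$D$ obeys algebraic upper and lower bounds.

\noindent We derive this theorem from one inequality for the superlevel sets of $u$.
The diffusivity cancels from that inequality, so the proof applies to every positive $D$.
It does not use convexity either.
\end{abstract}

\section*{Introduction}
The subject of this note is the chemotaxis problem
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v),\quad & x\in\Omega,\ t>0,\\[1mm]
  v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
  \partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
  \end{array}\right.
\end{equation}
posed in a bounded domain $\Omega\subset\R^n$ with smooth boundary.

Here cells of density $u$ diffuse and follow the gradient of a signal $v$ which they produce
themselves. The choice $D\equiv1$, $S(u)=u$ gives the model of Keller and Segel (\cite{KS}).
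Nonlinear coefficients arise when crowding hinders motion, as in the volume-filling model of
Painter and Hillen (\cite{PH}), where $D=Q-uQ'$ and $S=uQ$ with a jump probability $Q(u)$.

Whether solutions stay bounded depends on the growth of $S/D$. If this quotient grows at least like
$u^\alpha$ with $\alpha>\frac2n$ and $\Omega$ is a ball of dimension $n\ge2$, there are unbounded
solutions (\cite{Wvol}). Below the exponent $\frac2n$, boundedness was shown in \cite{HW} for
$D\equiv1$, in \cite{SS} for $S(u)=u$, and by Tao and Winkler (\cite{TW}) for general coefficients.
Their theorem assumes that
\begin{equation}\label{reg}
  D,S\in C^2([0,\infty)),\qquad D>0\ \mbox{on }[0,\infty),\qquad S(0)=0,
\end{equation}
that
\begin{equation}\label{alpha}
  \frac{|S(u)|}{D(u)}\le K(u+1)^\alpha\qquad\mbox{for all }u\ge0
\end{equation}
with $K>0$ and $\alpha\in(0,\frac2n)$, and in addition that $\Omega$ is convex and
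\begin{equation}\label{alg}
  K_0(u+1)^{m-1}\le D(u)\le K_1(u+1)^{M-1}\qquad\mbox{for all }u\ge0
\end{equation}
with $K_0,K_1>0$ and $m,M\in\R$. (In \cite{TW}, condition (\ref{alpha}) is printed without the
modulus, which makes no difference when $S\ge0$. The proof there squares the condition, so for $S$ of
arbitrary sign it has to be read as above.)

We give a short proof of this theorem, in which the two additional assumptions play no role.

\begin{theo}\label{main}
  Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary, and let (\ref{reg}) and
  (\ref{alpha}) hold with $K>0$ and
  \[ 0<\alpha<\frac2n. \]
  Then for all nonnegative $u_0\in C^0(\bar\Omega)$ and $v_0\in C^1(\bar\Omega)$, problem (\ref{0}) has
  a global classical solution. Its components $u$ and $v$ lie in
  $C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))$ and are nonnegative and
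  bounded in $\Omega\times(0,\infty)$.
\end{theo}

In particular, the question raised in \cite{TW} about exponentially growing or decaying
diffusivities has an affirmative answer. For example, the volume-filling model with $Q(u)=e^{-u}$ is
covered in every dimension.

Let us compare this with earlier arguments. The proof in \cite{TW} first bounds $u$ in every $L^p$,
$p<\infty$. It does so by means of a functional containing $\io|\nabla v|^{2q}$, which calls for five
mutually adjusted exponents and six Gagliardo--Nirenberg interpolations. A Moser--Alikakos
iteration for non-uniformly parabolic equations then leads to $L^\infty$. Ishida, Seki and Yokota
(\cite{ISY}) removed convexity by estimating an extra boundary integral. The simplest previous
approach known to us is that of Ishida and Yokota (\cite{IY}), who obtain the $L^p$ bounds for
power-type coefficients from maximal Sobolev regularity; see \cite[Section~2]{CF} for a recent
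argument of this kind. That approach still needs a separate passage from $L^p$ to $L^\infty$.
Beyond (\ref{alg}), boundedness was known for $n=2$ and exponentially decaying $D$ (\cite{CW}),
while for $n\ge3$ and general positive $D$, global weak solutions were constructed in \cite{SW}.

Our proof passes directly from conservation of mass to $L^\infty$. Write the first equation as
$u_t=\nabla\cdot(D(u)(\nabla u-F))$ with $F=\frac{S(u)}{D(u)}\nabla v$, and let $A$ and $B$ be the
maxima of $u$ and $|F|$ over a time interval. When $A$ is large, we show that
\[
  A^{1+\frac1n}\le c\,(A+B)\qquad\mbox{and}\qquad B\le c\,A^{\alpha+1-\frac1p}
\]
for any fixed $p>n$. If $\alpha<\frac2n$ and $p$ is near $n$, these inequalities bound $A$
(Section~\ref{sect_proof}). The second one is a standard heat semigroup estimate
(Section~\ref{sect_loc}). The first one needs only the embedding of $W^{1,1}$ into
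$L^{n/(n-1)}$ and a one-line induction (Section~\ref{sect_level}).

Several ingredients are borrowed. Test functions $\phi'(u)$ with a factor $1/D$ in $\phi''$ appear in
\cite{TW}. The induction over levels is that of De Giorgi and Stampacchia (\cite{St}). For pure powers
$D$ and $S$, a space-time version of it was used in \cite{Xu} to estimate $u$ by a power of
$\|\nabla v\|_{L^\infty}$. Testing between two nearby levels is familiar from symmetrization
(\cite{Ta}), and estimating $\sup u$ by a smaller power of itself is common in chemotaxis
(e.g.~\cite{BBTW}). What we add is to confine $\phi''$ to one layer, to normalize $\phi$ to have
slope one above that layer, and to use the resulting identity only at a time when $\io\phi(u)$ is
maximal. At such a time only the sign of the derivative matters, and so the size of $D$ is
irrelevant.

\section{Local existence and basic estimates}\label{sect_loc}
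Like the earlier proofs, we quote the standard local theory. See \cite[Sections 14 and 15]{Am} for
Sobolev data, and \cite{HW}, \cite{Wvol} and \cite[Section~1]{CS} for the setting of continuous $u_0$.
A local construction involves only a bounded range of values of $u$, so it requires no growth
condition on $D$ or $S$.

\begin{lem}\label{lem_loc}
  Assume (\ref{reg}), and let $u_0\in C^0(\bar\Omega)$ and $v_0\in C^1(\bar\Omega)$ be nonnegative.
  Then for some $\tm\in(0,\infty]$, problem (\ref{0}) has a classical solution with nonnegative
  components $u,v\in C^0(\bar\Omega\times[0,\tm))\cap C^{2,1}(\bar\Omega\times(0,\tm))$, such that
  $\tm=\infty$ if both $u$ and $v$ are bounded in $\Omega\times(0,\tm)$.
\end{lem}

The next lemma controls the signal in terms of the finite quantity
\[ A(T):=\max_{\bar\Omega\times[0,T]}u,\qquad T\in(0,\tm). \]

\begin{lem}\label{lem_basic}
  i) \ Whenever $0<t\le T<\tm$, we have
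  \begin{equation}\label{mass}
    \io u(t)=\io u_0\qquad\mbox{and}\qquad
    \|v(t)\|_{L^\infty(\Omega)}\le\max\big\{\|v_0\|_{L^\infty(\Omega)},A(T)\big\}.
  \end{equation}
  ii) \ Given $p\in(n,\infty)$ and $\tau\in(0,\tm)$, one can find $c>0$ such that
  \begin{equation}\label{gradv}
    \|\nabla v(t)\|_{L^\infty(\Omega)}\le c\,\big(1+A(T)^{1-\frac1p}\big)
    \qquad\mbox{whenever }\tau\le t\le T<\tm.
  \end{equation}
\end{lem}
\proof
For i), integrate the first equation in (\ref{0}) and apply the comparison principle to the second.
For ii), put $\gamma:=\frac12+\frac n{2p}<1$. By \cite[Lemma 1.3]{Wagg}, there is $c_1>0$ such that the
Neumann heat semigroup satisfies
\[
  \|\nabla e^{t\Delta}z\|_{L^\infty(\Omega)}\le c_1(1+t^{-\gamma})\|z\|_{L^p(\Omega)}
  \qquad\mbox{for all }t>0\mbox{ and }z\in L^p(\Omega).
\]
Since $v(t)=e^{-t}e^{t\Delta}v_0+\int_0^te^{-\sigma}e^{\sigma\Delta}u(t-\sigma)\,d\sigma$, for
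$t\in[\tau,T]$ this gives
\[
  \|\nabla v(t)\|_{L^\infty(\Omega)}\le c_1(1+\tau^{-\gamma})\|v_0\|_{L^p(\Omega)}
  +c_1\int_0^\infty e^{-\sigma}(1+\sigma^{-\gamma})\,d\sigma\cdot\sup_{s\le T}\|u(s)\|_{L^p(\Omega)}.
\]
The integral is finite, and $\|u(s)\|_{L^p(\Omega)}\le(\io u_0)^{\frac1p}A(T)^{1-\frac1p}$ by
(\ref{mass}).
\qed

\section{Measuring superlevel sets}\label{sect_level}
This section concerns a scalar equation. Let $D\in C^1([0,\infty))$ be positive, let $\tau<T$, and let
$u\in C^{2,1}(\bar\Omega\times[\tau,T])$ be a nonnegative solution of
\begin{equation}\label{scalar}
  \left\{\begin{array}{ll}
  u_t=\nabla\cdot\big(D(u)(\nabla u-F)\big),\quad & x\in\Omega,\ t\in[\tau,T],\\[1mm]
  (\nabla u-F)\cdot\nu=0, & x\in\partial\Omega,\ t\in[\tau,T],
  \end{array}\right.
\end{equation}
where $F(\cdot,t)\in C^1(\bar\Omega;\R^n)$ for each $t$, and $|F|\le B$ with a constant $B>0$.
The mass $m_0:=\io u(t)$ is independent of $t$. We write
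\[
  A:=\max_{\bar\Omega\times[\tau,T]}u\qquad\mbox{and}\qquad
  \mu(k):=\sup_{t\in[\tau,T]}\big|\{x\in\Omega\ |\ u(x,t)>k\}\big|,
\]
and we let $C_\Omega$ be a constant for the Sobolev inequality
\begin{equation}\label{sob}
  \|z\|_{L^{\frac n{n-1}}(\Omega)}\le C_\Omega\Big(\io|\nabla z|+\io|z|\Big),
  \qquad z\in W^{1,1}(\Omega),
\end{equation}
where $\frac n{n-1}:=\infty$ if $n=1$. The following estimate, in which $D$ does not appear, is the
core of the proof.

\begin{lem}\label{lem_level}
  If $k\ge\|u(\tau)\|_{L^\infty(\Omega)}$ and $0<h\le A$, then
  \begin{equation}\label{level}
    \mu(k+2h)\le C_\Omega\,\frac{A(A+B)}{h^2}\,\mu(k)^{1+\frac1n}.
  \end{equation}
\end{lem}
\proof
Let $w:=\min\{(u-k)_+,h\}$ and
\[
  \phi(r):=\frac1\kappa\int_0^r\!\int_0^\rho\frac{\chi_{(k,k+h)}(\sigma)}{D(\sigma)}\,d\sigma\,d\rho
  \quad\mbox{for }r\ge0,\qquad\mbox{where}\quad\kappa:=\int_k^{k+h}\frac{d\sigma}{D(\sigma)}.
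\]
Then $\phi'$ is nondecreasing, vanishes on $[0,k]$ and equals $1$ on $[k+h,\infty)$. Hence
$(r-k-h)_+\le\phi(r)\le(r-k)_+$, and because $u\le A$ and $h\le A$, it follows that
\begin{equation}\label{sandwich}
  h\,\chi_{\{u>k+2h\}}\le\phi(u)\le\min\{(u-k)_+,A\}\le\frac Ah\,w.
\end{equation}

The function $y(t):=\io\phi(u(t))$ belongs to $C^1([\tau,T])$, is nonnegative, and vanishes at
$t=\tau$. It therefore attains its maximum at some $t_0\in(\tau,T]$, and there $y'(t_0)\ge0$.
Let $E:=\{x\in\Omega\ |\ u(x,t_0)>k\}$, so that $|E|\le\mu(k)$. In the next three displays, all
functions are evaluated at $t_0$.

As $\phi'$ is Lipschitz and piecewise $C^1$, the chain rule shows that
\[
  \kappa D(u)\nabla\phi'(u)=\chi_{\{k<u<k+h\}}\nabla u=\nabla w\qquad\mbox{a.e.~in }\Omega.
\]
We multiply (\ref{scalar}) by $\kappa\phi'(u)$, integrate by parts and use
$B\xi-\xi^2\le B(B-\xi)$ for $\xi\in\R$. This yields
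\[
  0\le\kappa y'(t_0)=-\io\nabla w\cdot(\nabla u-F)
  \le\int_E\big(B|\nabla w|-|\nabla w|^2\big)\le B\int_E\big(B-|\nabla w|\big).
\]
Since $w$ and $\nabla w$ vanish a.e.~outside $E$, we conclude that $\io|\nabla w|\le B|E|$, while
$w\le A$ gives $\io w\le A|E|$. By H\"older's inequality and (\ref{sob}), therefore,
\[
  \io w\le|E|^{\frac1n}\|w\|_{L^{\frac n{n-1}}(\Omega)}\le C_\Omega(A+B)\,\mu(k)^{1+\frac1n}.
\]
Now for every $t\in[\tau,T]$, (\ref{sandwich}) and the choice of $t_0$ imply
\[
  h\,\big|\{u(t)>k+2h\}\big|\le y(t)\le y(t_0)\le\frac Ah\io w(t_0),
\]
and (\ref{level}) follows.
\qed

Stampacchia's induction converts this into an estimate for the maximum of $u$.

\begin{lem}\label{lem_max}
  There is $C>0$, depending on $\Omega$ only, such that if $A>3\|u(\tau)\|_{L^\infty(\Omega)}$, then
  \begin{equation}\label{max}
    A^{1+\frac1n}\le C\,m_0^{\frac1n}\,(A+B).
  \end{equation}
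\end{lem}
\proof
For integers $j\ge0$, put $k_j:=\frac A3(2-2^{-j})$ and $Y_j:=\mu(k_j)$. We apply
Lemma~\ref{lem_level} to $k=k_j$ and $h=\frac A{12}2^{-j}$, for which $k+2h=k_{j+1}$, and obtain
\[
  Y_{j+1}\le L\,4^j\,Y_j^{1+\frac1n},\qquad\mbox{where}\quad L:=144\,C_\Omega\,\frac{A+B}A.
\]
Suppose that $LY_0^{1/n}\le4^{-n}$. Then $Y_j\le4^{-nj}Y_0$ for all $j$, the induction step being
\[
  Y_{j+1}\le L\,4^j\cdot4^{-j}Y_0^{\frac1n}\cdot4^{-nj}Y_0\le4^{-n(j+1)}Y_0.
\]
As $k_j<\frac{2A}3$, this forces $\mu(\frac{2A}3)=0$, which is impossible for a continuous function
with maximum $A>0$. Thus $LY_0^{1/n}>4^{-n}$. Since $Y_0=\mu(\frac A3)\le\frac{3m_0}A$ by Chebyshev's
inequality, (\ref{max}) holds with $C:=144\cdot4^n\cdot3^{1/n}C_\Omega$.
\qed

\section{Proof of the main result}\label{sect_proof}
It remains to compare the exponents in (\ref{gradv}) and (\ref{max}).

\medskip\noindent
{\sc Proof} (of Theorem \ref{main}).\quad
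Let $(u,v)$ be the solution from Lemma~\ref{lem_loc}, and fix $\tau\in(0,\tm)$. Because
$\alpha<\frac2n$, we can choose $p>n$ with $\alpha<\frac1n+\frac1p$, so that
\[
  \beta:=\max\Big\{1,\ \alpha+1-\frac1p\Big\}<1+\frac1n.
\]
Consider any $T\in(\tau,\tm)$ for which $A:=A(T)>\max\{1,3A(\tau)\}$. Then $A$ is also the maximum of
$u$ over $\bar\Omega\times[\tau,T]$. On this set, $u$ solves (\ref{scalar}) with
$F:=\frac{S(u)}{D(u)}\nabla v$, and (\ref{alpha}) and (\ref{gradv}) show that
\[
  |F|\le K(A+1)^\alpha\cdot c\,\big(1+A^{1-\frac1p}\big)\le 2^{\alpha+1}Kc\,A^\beta=:B.
\]
Lemma~\ref{lem_max}, with $m_0=\io u_0$, now gives $A^{1+\frac1n}\le c_2A^\beta$ for some $c_2>0$
independent of $T$. Consequently,
\[
  A(T)\le\max\Big\{1,\ 3A(\tau),\ c_2^{1/(1+\frac1n-\beta)}\Big\}
  \qquad\mbox{for all }T\in(\tau,\tm).
\]
Hence $u$ is bounded in $\Omega\times(0,\tm)$, and by (\ref{mass}) so is $v$. According to
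Lemma~\ref{lem_loc}, this entails $\tm=\infty$.
\qed

\end{document}
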